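\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\PROP}{\mathrm{PROP}}

\title{Best-of-Both-Worlds Fairness with Epistemic EFX\\ for Any Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random allocations of indivisible goods to agents with additive valuations that are fair both in expectation and in every outcome. Babaioff and Frosh proved that three agents have an ex-ante proportional distribution whose outcomes are Epistemic EFX (EEFX) and give each agent $\frac9{10}$ of her maximin share (MMS). They asked what can be achieved for more agents, and whether $\frac9{10}$ can be raised.

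For every number $n$ of agents, we compute in polynomial time an exactly proportional distribution over at most $n$ allocations, each of which is EEFX and $\frac{2n}{3n-1}$-MMS. If the agents rank the goods in the same order, these allocations are EFX. For general $n$, the best previous MMS factor under ex-ante proportionality was $\frac12$, and EEFX was not known to be attainable. We also prove that no factor above $\frac9{10}$ is compatible with ex-ante proportionality for any $n\ge3$, which determines the optimal factor for three agents. Finally, we show that ex-ante envy-freeness is compatible with $\frac{10}{17}$-MMS ex-post for every $n$.
\end{abstract}

\section{Introduction}

Suppose that $m$ indivisible goods are to be divided among $n$ equally entitled agents with additive valuations. A single allocation may be unable to give everyone a $1/n$ fraction of her total value (\emph{proportionality}), or to prevent envy. There are two standard responses, and we would like to use both at once.

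\paragraph{Ex-post and ex-ante fairness.}
The first response is to ask less of the allocation. On the share-based side one asks for a large fraction of the \emph{maximin share} (MMS). On the envy-based side one asks for \emph{envy-freeness up to any good} (EFX), or for its relaxation \emph{Epistemic EFX} (EEFX), which is always feasible \cite{CGRSV23}. The second response is to randomize, and to ask for proportionality or envy-freeness in expectation. A \emph{Best-of-Both-Worlds} (BoBW) distribution meets an exact requirement in expectation (ex-ante) and a relaxed requirement in every outcome (ex-post).

\paragraph{Limitations of existing BoBW results.}
For general $n$, Aziz, Freeman, Shah and Vaish \cite{AFSV24} obtain ex-ante envy-freeness with ex-post envy-freeness up to one good (EF1), which ensures only $1/n$ of the MMS. Babaioff, Ezra and Feige \cite{BEF22} obtain ex-ante proportionality with ex-post $\frac12$-MMS. To our knowledge, this factor has not been improved since. Garg and Sharma \cite{GS24} showed that a natural randomization of envy-cycle elimination does not yield ex-ante proportionality with EEFX, even for three agents.

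\paragraph{Guarantees for three agents.}
Babaioff and Frosh \cite{BF26} proved that three agents have an ex-ante proportional distribution supported on EEFX and $\frac9{10}$-MMS allocations. Their allocations are also \emph{IMMX}: every agent gets her MMS or is EFX-satisfied. The construction assigns three roles to the three agents and uses exact MMS partitions. Each of its polynomial-time variants gives up either exact proportionality or EEFX. Their main open problem is to obtain ex-ante proportionality, EEFX and a strong MMS guarantee for more agents. They also ask where the optimal three-agent factor lies between $\frac9{10}$ and $\frac{39}{40}$, and whether proportionality can be strengthened to envy-freeness.

\subsection{Our Results}

Table~\ref{tab:results} compares our results with earlier ones.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llllll@{}}
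\toprule
Reference & $n$ & Ex-ante & Ex-post share & Other ex-post & Poly-time\\
\midrule
\cite{AFSV24} & any & EF & $\frac1n$-MMS & EF1 & yes\\
\cite{BEF22} & any & PROP & $\frac12$-MMS & & yes\\
\cite{BF26} & 3 & PROP & $\frac9{10}$-MMS & EEFX, IMMX & no\\
\cite{BF26} & 3 & $(1-\varepsilon)$-PROP & $(\frac9{10}-\varepsilon)$-MMS & EEFX, approx.\ IMMX & FPTAS\\
\cite{BF26} & 3 & PROP & $(\frac9{10}-\varepsilon)$-MMS & approx.\ IMMX & FPTAS\\
\midrule
Theorem~\ref{thm:main} & any & PROP & $\frac{2n}{3n-1}$-MMS & EEFX (EFX if ordered) & yes\\
Theorem~\ref{thm:upper} & $\ge3$ & PROP & \multicolumn{3}{l}{more than $\frac9{10}$-MMS is impossible}\\
Theorem~\ref{thm:ef} & any & EF & $\frac{10}{17}$-MMS & & not claimed\\
\bottomrule
\end{tabular}
\caption{BoBW results for additive valuations.}
\label{tab:results}
\end{table}

\subsubsection{BoBW with EEFX for Any Number of Additive Agents}

Our main result removes the restriction to three agents. An instance is \emph{ordered} if all agents share a ranking of the single goods; their numerical values may differ.

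\begin{theorem}\label{thm:main}
For any $n$ agents with additive valuations, there is a distribution $\mu$ over at most $n$ allocations such that:
\begin{enumerate}
\item $\mu$ is ex-ante proportional.
\item Every allocation in the support of $\mu$ is EEFX and $\frac{2n}{3n-1}$-MMS.
\item If the instance is ordered, every allocation in the support of $\mu$ is EFX, and hence IMMX.
\end{enumerate}
For rational valuations, $\mu$ and an EEFX certificate for each agent in each allocation can be computed in polynomial time, with $n$ part of the input.
\end{theorem}

The factor $\frac{2n}{3n-1}$ exceeds $\frac23$ for all $n$. It equals the factor that Barman and Krishnamurthy \cite{BK20} prove for envy-cycle elimination with no ex-ante requirement. Exact proportionality together with EEFX in polynomial time is new even for three agents. For three agents, however, our factor is $\frac34$, so the theorem does not replace the $\frac9{10}$ guarantee of \cite{BF26}. Our next result shows that this guarantee cannot be raised.

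\subsubsection{The Optimal MMS Factor for Three Additive Agents}

\begin{theorem}\label{thm:upper}
For every $n\ge3$ and every $\alpha>\frac9{10}$, there is an instance with $n$ additive agents and $n+5$ goods in which no ex-ante proportional distribution is supported on $\alpha$-MMS allocations.
\end{theorem}

Together with \cite{BF26}, this shows that the optimal factor for three agents is exactly $\frac9{10}$, whether or not EEFX and IMMX are required. Without the ex-ante requirement the optimal factor is $\frac{39}{40}$ \cite{FST21,LZH26}. Thus ex-ante proportionality has a real ex-post cost.

\subsubsection{Ex-Ante Envy-Freeness}

\begin{theorem}\label{thm:ef}
For any $n$ agents with additive valuations, there is an ex-ante envy-free distribution supported on $\frac{10}{17}$-MMS allocations.
\end{theorem}

As an existence result, this improves on $\frac12$-MMS with ex-ante proportionality in both respects. It does not provide EEFX.

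\subsection{Our Techniques}

By linear programming duality, it is enough to find, for each positive weighting of the agents, one ex-post fair allocation whose weighted welfare is at least the weighted sum of the proportional shares. Panchapakesan and Vaish \cite{PV26} recently used duality in this way for ex-ante envy-freeness.

To find such an allocation we pass to an ordered instance \cite{BL16}. There we add the goods in decreasing order, each to a bundle that nobody envies, as in envy-cycle elimination \cite{LMMS04}. It is known that this produces an EFX allocation of the ordered instance \cite{PR20,BK20}, and an EEFX allocation of the original one \cite{CGRSV23}. The difficulty is to control welfare along the way.

We give each agent a \emph{level}, which never decreases, and call her value for a bundle minus her level her \emph{bid} on it. Levels are adjusted as in the Hungarian method \cite{Kuh55}. Welfare would be high if every bundle were held by its highest bidder. But restoring that property after adding a good may push an agent below her level, and so destroy EFX.

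The new idea is to protect just one agent, the \emph{leader}, whose level is furthest below her proportional share. The welfare bound follows as long as she outbids no holder. Other agents may outbid the holders, provided that the affected bundles lie on one path starting at the leader. If she outbids the holder of a newly enlarged bundle, we shift bundles along this path. Her level is raised only after the path has been eliminated, and at that point any agent can become the next leader.

\subsection{Additional Related Work}

\paragraph{EEFX and MMS.}
EEFX allocations exist for all monotone valuations \cite{AR25}, and for additive valuations they can also be made EF1 \cite{AFMMR26}. For additive valuations, $\frac79$-MMS allocations exist \cite{HZ25}. None of these results gives an ex-ante guarantee. For three agents, Feige and Norkin \cite{FN22} obtain $\frac{11}{12}$-MMS while one designated agent gets her proportional share. Theorem~\ref{thm:upper} shows that ex-ante proportionality is strictly more costly than this requirement.

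\paragraph{Best-of-Both-Worlds fairness.}
Ezra and Garbuz \cite{EG26} combine ex-ante proportionality with the full MMS for all but $o(n)$ agents. For chores, Lin, Wu and Zhou \cite{LWZ26} combine it with $\frac43$-MMS by rounding fractional allocations. For subadditive valuations, Feldman, Mauras, Narayan and Ponitka \cite{FMNP24} obtain ex-ante $\frac12$-envy-freeness with ex-post EF1 and $\frac12$-EFX; compare Remark~\ref{rem:subadd}.

\subsection{Organization}

Section~\ref{sec:prelim} gives the definitions. Sections~\ref{sec:main}, \ref{sec:upper} and~\ref{sec:ef} prove Theorems~\ref{thm:main}, \ref{thm:upper} and~\ref{thm:ef}, and Section~\ref{sec:conclusion} lists what remains open. Appendix~\ref{app} proves two lemmas that adapt known arguments.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Model and Basic Notation}

The set of agents is $N=[n]$, and $M$ is a set of $m\ge1$ goods. Agent $i$ has an additive valuation $v_i:2^M\to\mathbb R_{\ge0}$, and we write $v_i(g)$ for $v_i(\{g\})$. An \emph{allocation} $A=(A_1,\dots,A_n)$ is an ordered partition of all of $M$ into possibly empty bundles. An instance is \emph{ordered} if the goods can be listed as $g_1,\dots,g_m$ with $v_i(g_1)\ge\dots\ge v_i(g_m)$ for every $i$. It is \emph{strictly ordered} if in fact $v_i(g_1)>\dots>v_i(g_m)>0$ for every $i$.

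\subsection{Fairness Criteria}

The \emph{proportional share} of agent $i$ is $\PROP_i=v_i(M)/n$. A distribution over allocations is \emph{ex-ante proportional} if $\mathbb E[v_i(A_i)]\ge\PROP_i$ for all $i$. It is \emph{ex-ante envy-free} if $\mathbb E[v_i(A_i)]\ge\mathbb E[v_i(A_j)]$ for all $i,j$.

\begin{definition}[MMS]
The \emph{maximin share} $\MMS_i$ is the maximum of $\min_j v_i(Z_j)$ over all partitions $(Z_1,\dots,Z_n)$ of $M$. An allocation $A$ is \emph{$\alpha$-MMS} if $v_i(A_i)\ge\alpha\cdot\MMS_i$ for all $i$.
\end{definition}

\begin{definition}[EFX and EEFX]
Agent $i$ is \emph{EFX-satisfied} by $A$ if $v_i(A_i)\ge v_i(A_j\setminus\{g\})$ for all $j\ne i$ and all $g\in A_j$. The allocation is \emph{EFX} if this holds for every agent. A \emph{certificate} for $i$ is an allocation $Y$ with $Y_i=A_i$ by which $i$ is EFX-satisfied. The allocation $A$ is \emph{EEFX} if every agent has a certificate.
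\end{definition}

As in \cite{BF26}, we use the stronger form of these notions, in which the removed good may have value zero.

\section{BoBW with EEFX for Any Number of Additive Agents}\label{sec:main}

Call an allocation \emph{fair} if it is EEFX and $\frac{2n}{3n-1}$-MMS and, in case the instance is ordered, also EFX. Theorem~\ref{thm:main} follows from a statement about a single allocation.

\begin{lemma}[Main lemma]\label{lem:main}
For all weights $w_1,\dots,w_n>0$ there is a fair allocation $A$ with
\[
\sum_{i\in N}w_i\,v_i(A_i)\ \ge\ \sum_{i\in N}w_i\,\PROP_i .
\]
For rational input, $A$ and its certificates can be computed in polynomial time.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:duality}

For an allocation $A$, let $s(A)\in\mathbb R^n$ be given by $s_i(A)=v_i(A_i)-\PROP_i$. For a family $\mathcal A$ of fair allocations, consider the following system in $w\in\mathbb R^n$:
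\begin{equation}\label{eq:dual}
w_i\ge1\quad(i\in N),\qquad\qquad w\cdot s(A)\le-1\quad(A\in\mathcal A).
\end{equation}
Suppose that it is infeasible. By Farkas' lemma there are nonnegative $x\in\mathbb R^{\mathcal A}$ and $y\in\mathbb R^n$, not both zero, with $\sum_Ax_As(A)=y$. In particular $x\neq0$, and normalizing $x$ gives an ex-ante proportional distribution on $\mathcal A$. Hence the linear program
\begin{equation}\label{eq:primal}
\max\sum_Ax_As_n(A)\quad\text{subject to}\quad\sum_Ax_As_i(A)\ge0\ \ (i<n),\quad\sum_Ax_A=1,\quad x\ge0
\end{equation}
has a nonnegative optimum. It has $n$ constraints besides $x\ge0$, so an optimal vertex is an ex-ante proportional distribution over at most $n$ allocations.

By Lemma~\ref{lem:main}, system \eqref{eq:dual} is infeasible when $\mathcal A$ contains all fair allocations. This proves existence.

For the running time, note that the lemma is a polynomial-time separation oracle for this system: given $w$ with all $w_i\ge1$, it returns a violated constraint. Every constraint has polynomial encoding length. So the ellipsoid method \cite[Chapter~6]{GLS88} declares infeasibility after polynomially many calls. Let $\mathcal A'$ be the family of allocations returned. The same run is a valid run on system \eqref{eq:dual} for $\mathcal A'$, so that system is infeasible too. It remains to solve \eqref{eq:primal} for $\mathcal A'$, which has polynomial size. \qed

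\subsection{Proof of Lemma~\ref{lem:main}}

We first give an algorithm for unit weights, which takes the goods in a given order $g_1,\dots,g_m$. At the end of the section we apply it to a weighted and strictly ordered version of the instance.

\paragraph{States and bids.}
A \emph{state} consists of an allocation $A$ of the goods handled so far, and a \emph{level} $u_i$ for every agent. The \emph{bid} of agent $i$ on a set $B$ is
\[
b_i(B)=v_i(B)-u_i .
\]
The \emph{gap} of $i$ is $\PROP_i-u_i$, where $\PROP_i$ always refers to the whole of $M$. A state is \emph{sound} if $b_i(A_i)\ge0$ for all $i$.

An agent with the largest bid on $B$ is a \emph{top bidder} on $B$; there may be several. The \emph{bid graph} has vertex set $N$ and an arc $i\to j$ whenever $j$ is a top bidder on $A_i$. Loops are allowed. Agent $i$ is \emph{settled} if she is a top bidder on $A_i$.

\begin{definition}[Chain]
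A \emph{chain} is a path $L=(a_0,\dots,a_r)$ of distinct agents in the bid graph, with $r\ge0$, such that:
\begin{itemize}
\item[(C1)] every agent outside $L$ is settled;
\item[(C2)] $b_{a_0}(A_i)\le b_i(A_i)$ for every agent $i$;
\item[(C3)] no agent has a larger gap than $a_0$.
\end{itemize}
We call $a_0$ the \emph{leader}. The chain is \emph{open} if $b_j(A_{a_r})\le0$ for all $j\in N$.
\end{definition}

Note that (C2) holds automatically for every settled agent $i$. The purpose of a chain is the following inequality.

\begin{lemma}[Welfare]\label{lem:welfare}
If all goods are allocated and the state has a chain, then $\sum_iv_i(A_i)\ge\sum_i\PROP_i$.
\end{lemma}

\begin{proof}
By (C2), additivity and (C3),
\[
\sum_i\bigl(v_i(A_i)-u_i\bigr)\ \ge\ \sum_i\bigl(v_{a_0}(A_i)-u_{a_0}\bigr)\ =\ n\,(\PROP_{a_0}-u_{a_0})\ \ge\ \sum_i(\PROP_i-u_i).\qedhere
\]
\end{proof}

Algorithm~\ref{alg:main} maintains a chain by alternating two operations.

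\begin{algorithm}[H]
\caption{Allocation with a leader}\label{alg:main}
\DontPrintSemicolon
\KwIn{Valuations $v_1,\dots,v_n$ and an order $g_1,\dots,g_m$ of the goods.}
Set $A_i\gets\emptyset$ and $u_i\gets0$ for all $i$ \tcp*{sound; everyone is settled}
\For{$t\gets1$ \KwTo $m$}{
Raise levels and permute bundles to get an open chain $(a_0,\dots,a_r)$ \tcp*{Lemma~\ref{lem:open}}
Let $F_t=A_{a_r}$\;
Add $g_t$ to $F_t$ and permute bundles to get a chain \tcp*{Lemma~\ref{lem:insert}}
}
\KwRet $A$
\end{algorithm}

\begin{lemma}[Inserting a good]\label{lem:insert}
Suppose that a sound state has a chain $L=(a_0,\dots,a_r)$, and let $g$ be an unallocated good. After adding $g$ to $A_{a_r}$, the bundles can be permuted so that, with the same levels, the state is sound and has a chain.
\end{lemma}

\begin{proof}
Let $F'=A_{a_r}\cup\{g\}$. Then $b_{a_r}(F')\ge0$.

\emph{Case 1: $b_{a_0}(F')\le b_{a_r}(F')$.} This includes the case $r=0$. Agent $a_r$ keeps $F'$, so the state is sound. The arcs of $L$ depend only on the levels and on the bundles of $a_0,\dots,a_{r-1}$, so $L$ is still a path. Conditions (C1) and (C3) are unaffected, and (C2) holds by the case assumption.

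\emph{Case 2: $b_{a_0}(F')>b_{a_r}(F')$.} Give $F'$ to $a_0$, and give $A_{a_s}$ to $a_{s+1}$ for $0\le s<r$. On every bundle that moves, the new holder bids at least as much as the old one, so the state is sound. Each of $a_1,\dots,a_r$ is a top bidder on her new bundle. Hence all agents other than $a_0$ are settled, and $(a_0)$ is a chain.
\end{proof}

\begin{lemma}[Opening a chain]\label{lem:open}
Suppose that a sound state has a chain, or that all its agents are settled. Using $O(n^2)$ steps, each of which raises some levels or permutes the bundles, we can reach a sound state with an open chain.
\end{lemma}

\begin{proof}
Let $L$ be the given chain, or let $L$ be empty if all agents are settled. Let $Z$ always denote the set of settled agents $i$ with $b_i(A_i)=0$. Every bid on the bundle of an agent in $Z$ is at most zero. We repeat the following two phases.

\paragraph{Phase 1: making $L\cup Z$ reachable from every agent.}
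Let $S$ be the set of agents with no path to $L\cup Z$ in the bid graph, where paths of length zero are allowed. Suppose $S\ne\emptyset$. No arc leaves $S$. Every $i\in S$ lies outside $L\cup Z$, so she is settled and $b_i(A_i)>0$. Therefore all the numbers
\[
b_i(A_i)\quad(i\in S)\qquad\text{and}\qquad b_i(A_i)-b_j(A_i)\quad(i\in S,\ j\notin S)
\]
are positive. Let $\delta$ be the smallest of them, and raise the level of every agent in $S$ by $\delta$.

By the choice of $\delta$, the state stays sound and the agents in $S$ stay settled. Bids of agents outside $S$ do not change, and all other bids decrease. So every arc whose head is outside $S$ survives. This has three consequences.
\begin{itemize}
\item Settled agents outside $S$ stay settled, and the members of $Z$ stay in $Z$.
\item If $L$ is nonempty, it is still a chain. Its arcs survive, and (C1) holds. For $i\in L$ both sides of (C2) are unchanged, and all other agents are settled. Finally, (C3) holds because the leader's gap is unchanged and no gap grows.
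\item Every agent outside $S$ can still reach $L\cup Z$, since her path avoided $S$.
\end{itemize}
Moreover, an agent $i\in S$ who attains $\delta$ either enters $Z$ or gains an arc that leaves $S$. So the new set $S$ is strictly smaller, and after at most $n$ raises it is empty.

\paragraph{Phase 2: extending or shortening $L$.}
If $L$ is empty, take an agent with the largest gap and a shortest path from her to $Z$. All agents are settled, so this path is an open chain, and we stop.

Otherwise let $L=(a_0,\dots,a_r)$. Let $j$ be a top bidder on $A_{a_r}$, and let $Q$ be a shortest path from $j$ to $L\cup Z$. No vertex of $Q$ other than the last one lies in $L$.
\begin{itemize}
\item If $Q$ ends outside $L$, then it ends in $Z$. Appending $Q$ to $L$ gives an open chain, and we stop.
\item If $Q$ ends at $a_s$, then $a_s\to\dots\to a_r$, followed by the arc $a_r\to j$ and by $Q$, is a cycle (possibly a loop). For each arc $i\to i'$ of this cycle, give $A_i$ to $i'$. Every agent on the cycle becomes settled, and the state stays sound. The agents $a_0,\dots,a_{s-1}$ keep their bundles. So $(a_0,\dots,a_{s-1})$ is a chain if $s\ge1$, and all agents are settled if $s=0$. Replace $L$ by this shorter, possibly empty, sequence and return to Phase~1.
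\end{itemize}
Each return to Phase~1 shortens $L$, so there are at most $n$ returns.
\end{proof}

Lemmas~\ref{lem:insert} and~\ref{lem:open} show that Algorithm~\ref{alg:main} is well defined, and that it ends in a sound state with a chain. We record what it guarantees. Recall that $F_t$ is the bundle that receives $g_t$, taken just before $g_t$ is added.

\begin{lemma}\label{lem:alg}
The output $A$ of Algorithm~\ref{alg:main} satisfies:
\begin{itemize}
\item[(a)] $\sum_iv_i(A_i)\ge\sum_i\PROP_i$.
\item[(b)] $v_i(F_t)\le v_i(A_i)$ for all $i$ and $t$.
\item[(c)] For every bundle $B$ that is present just before $g_t$ is added, some agent $j$ has $v_j(B)\ge v_j(F_t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Lemma~\ref{lem:welfare}. Just before $g_t$ is added the chain is open, so $v_i(F_t)\le u_i$ for all $i$. Levels never decrease and the final state is sound, which gives (b). The holder $j$ of $B$ has $v_j(B)\ge u_j\ge v_j(F_t)$, which gives (c).
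\end{proof}

The ex-post guarantees now follow from two lemmas, whose proofs are in Appendix~\ref{app}. The first adapts the analysis of envy-cycle elimination in \cite{PR20,BK20}. The second is the picking-sequence reduction of \cite{BL16}, as applied to EEFX in \cite{CGRSV23}.

\begin{lemma}\label{lem:expost}
On a strictly ordered instance, with the goods taken in decreasing order, Algorithm~\ref{alg:main} returns an allocation that is EFX and $\frac{2n}{3n-1}$-MMS.
\end{lemma}

Given any instance, define an ordered instance on goods $g_1,\dots,g_m$ by letting $\hat v_i(g_t)$ be the $t$-th largest value that $v_i$ assigns to a single good. Each agent has the same proportional share and the same MMS in both instances.

\begin{lemma}\label{lem:pick}
From an EFX allocation $\hat A$ for $(\hat v_i)$ one can compute in polynomial time an EEFX allocation $A$ for $(v_i)$, with certificates, such that $v_i(A_i)\ge\hat v_i(\hat A_i)$ for all $i$.
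\end{lemma}

\paragraph{Completing the proof of Lemma~\ref{lem:main}.}
For a small $\eta>0$, define the strictly ordered instance
\[
v_i'(g_t)=w_i\,\hat v_i(g_t)+\eta\,(m+1-t),
\]
and let $\hat A$ be the output of Algorithm~\ref{alg:main} on it. The perturbation is the same for all agents, so it adds the same amount to the two sides of Lemma~\ref{lem:alg}(a). Therefore
\[
\sum_iw_i\,\hat v_i(\hat A_i)\ge\sum_iw_i\,\PROP_i .
\]
The perturbation raises the value of any set by at most $\eta m^2$. Thus Lemma~\ref{lem:expost} gives, for all $i\neq j$ and $g\in\hat A_j$,
\begin{align*}
w_i\,\hat v_i(\hat A_i)&\ge w_i\,\hat v_i(\hat A_j\setminus\{g\})-\eta m^2,\\
(3n-1)\,w_i\,\hat v_i(\hat A_i)&\ge2n\,w_i\,\MMS_i-(3n-1)\,\eta m^2 .
\end{align*}
There are finitely many sets. So if $\eta$ is small enough, both inequalities hold without the error terms, and $\hat A$ is EFX and $\frac{2n}{3n-1}$-MMS for $(\hat v_i)$. If the original instance is ordered, we may take $\hat v_i=v_i$ and return $\hat A$. Otherwise we return the allocation of Lemma~\ref{lem:pick}, in which no agent has a lower value.

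For rational input, scale $w$ so that all $w_i\hat v_i(g_t)$ are integers. Then $\eta=1/(3nm^2)$ suffices, since both error terms are smaller than $1$. Every level is an integer multiple of $\eta$ between $0$ and $v_i'(M)$, and there are $O(mn^2)$ steps. So the running time is polynomial. \qed

\begin{remark}\label{rem:subadd}
Lemmas~\ref{lem:insert} and~\ref{lem:open} use only monotonicity, and Lemma~\ref{lem:welfare} uses only $\sum_iv_{a_0}(A_i)\ge v_{a_0}(M)$. Hence Lemma~\ref{lem:alg} holds for normalized monotone subadditive valuations, with the goods in any order. Part (b) says that any envy disappears when the last good of the envied bundle is removed. Running the algorithm on $(w_iv_i)$ and applying the argument of Section~\ref{sec:duality} shows that such agents have a distribution over EF1 allocations with $\mathbb E[v_i(A_i)]\ge v_i(M)/n$ for all $i$.
\end{remark}

\section{The Optimal MMS Factor for Three Additive Agents}\label{sec:upper}

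We start from a valuation for which the re-partitioning step analyzed in \cite{FN22,BF26} achieves only $\frac9{10}$. We perturb it so that ex-ante proportionality forces some outcome into this bad case.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $0<\varepsilon<1$ with $(9+\varepsilon)/10<\alpha$. Agents $1,\dots,n-1$ have the same valuation $v$, and agent $n$ has the valuation $v_n$. The values of the single goods are:
\[
\begin{array}{c|cccccc}
 & x & x' & y_1,y_2,y_3 & z & e_1,e_2 & h_1,\dots,h_{n-3}\\ \hline
v & 6+\varepsilon & 6 & 3 & 7+\varepsilon & 1 & 10+\varepsilon\\
v_n & 5 & 4 & 3 & 7 & 1 & 9
\end{array}
\]
The sets $\{x,y_1,e_1\}$, $\{x',y_2,e_2\}$, $\{z,y_3\}$ and the singletons $\{h_j\}$ show that $\MMS_i\ge10$ for $i<n$. The sets $\{x,x'\}$, $\{y_1,y_2,y_3\}$, $\{z,e_1,e_2\}$ and the same singletons show that $\MMS_n=9$.

Suppose that $\mu$ is ex-ante proportional and supported on $\alpha$-MMS allocations. Since $v(M)=10n+(n-1)\varepsilon$, proportionality for the first $n-1$ agents gives
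\[
\mathbb E[v(A_n)]\le v(M)/n<10+\varepsilon .
\]
Fix an allocation $A$ in the support with $v(A_n)<10+\varepsilon$. Then $A_n$ contains no $h_j$, and at most one of $x,x',z$. Also $v_n(A_n)\ge9$, because $v_n$ is integral and $9\alpha>8$.

Let $k$ be the total value of the goods $y_j$ and $e_j$ in $A_n$. It is an integer, and it is the same under both valuations.
\begin{itemize}
\item If $x\in A_n$, then $k\le3$ and $v_n(A_n)\le8$, which is impossible.
\item If $x'\in A_n$, then $k\le4$ and $v_n(A_n)\le8$, which is impossible.
\item If $z\in A_n$, then $k=2$, so $A_n=\{z,e_1,e_2\}$.
\item Otherwise $k\ge9$, so $A_n\supseteq\{y_1,y_2,y_3\}$.
\end{itemize}
At least two of the first $n-1$ agents receive no $h_j$. Consider two such agents.

If $A_n=\{z,e_1,e_2\}$, their goods come from $\{x,x',y_1,y_2,y_3\}$. One of them has at most one $y_j$. Her value is at most $9+\varepsilon$ unless she holds both $x$ and $x'$, and in that case the other agent has value at most $9$.

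If $A_n\supseteq\{y_1,y_2,y_3\}$, their goods come from $\{x,x',z,e_1,e_2\}$. One of them has at most one of $x,x',z$, so her value is at most $9+\varepsilon$.

In both cases some agent $i<n$ receives at most $9+\varepsilon<\alpha\cdot\MMS_i$, a contradiction.
\end{proof}

\section{Ex-Ante Envy-Freeness}\label{sec:ef}

An allocation is \emph{envy-freeable} if no permutation of its bundles increases $\sum_iv_i(A_i)$. Equivalently, subsidies can make it envy-free \cite{HS19}. We use two known results.

\begin{fact}[{\cite[Theorem 3.1]{PV26}}]\label{fact:pv}
Let $\mathcal P$ be a property of allocations that is invariant under multiplying each agent's valuation by a positive constant. If every such rescaling of an instance has an envy-freeable allocation with property $\mathcal P$, then the instance has an ex-ante envy-free distribution supported on allocations with property $\mathcal P$.
\end{fact}

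\begin{fact}[{\cite[Theorem 3.5]{Qin26}}]\label{fact:qin}
For nonnegative additive valuations, every EFX allocation is $\frac{10}{17}$-MMS.
\end{fact}

Fact~\ref{fact:qin} applies to any single EFX-satisfied agent, since the other valuations can be replaced by zero. The proof below combines bids with the use of minimal envied sets, as in \cite{CKMS21}.

\begin{proof}[Proof of Theorem~\ref{thm:ef}]
By Fact~\ref{fact:pv}, it suffices to find an envy-freeable $\frac{10}{17}$-MMS allocation in an arbitrary additive instance. Let $\tau_i=\frac{10}{17}\MMS_i$. Choose $u_i^0<\tau_i$ so that no set has $v_i$-value in $[u_i^0,\tau_i)$. Given levels $u$, let $\beta(B)=\max_jb_j(B)$.

A \emph{configuration} consists of a set $W\subseteq N$, disjoint bundles $(A_i)_{i\in W}$, and levels $u\ge u^0$, such that:
\begin{itemize}
\item[(i)] $u_i=u_i^0$ for all $i\notin W$;
\item[(ii)] $b_i(A_i)=\beta(A_i)\ge0$ for all $i\in W$;
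\item[(iii)] $\beta(A_i\setminus\{g\})\le0$ for all $i\in W$ and $g\in A_i$.
\end{itemize}
There is a configuration with $W=\emptyset$. For fixed $W$ and fixed bundles, the admissible levels form a compact set. So some configuration maximizes
\[
\Phi=\sum_{i\in W}\beta(A_i)+2\sum_{i\in N}u_i .
\]
We claim that it has $W=N$. Suppose that $q\notin W$, and let $P$ be the set of unallocated goods.

First we show that $v_q(P)>u_q^0$. If not, add to $P$ a dummy good of value $u_q^0-v_q(P)$ and give the resulting set to $q$. The agents in $W$ keep their bundles, and the others get nothing. By (i) and (iii), agent $q$ is EFX-satisfied, with value $u_q^0$. The dummy good does not lower her MMS, so Fact~\ref{fact:qin} gives $u_q^0\ge\tau_q$, a contradiction.

Thus there is an inclusion-minimal $F\subseteq P$ with $\beta(F)>0$. Consider the sequences $j_1,\dots,j_r$ of distinct agents in which $j_1$ is a top bidder on $F$ and, for $s<r$, agent $j_s$ is in $W$ and $j_{s+1}$ is a top bidder on $A_{j_s}$.

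Suppose that such a sequence has $j_r\notin W$, or has $j_r\in W$ and $\beta(A_{j_r})=0$. Give $F$ to $j_1$, and give $A_{j_s}$ to $j_{s+1}$ for $s<r$. In the first case add $j_r$ to $W$, and in the second case leave her old bundle unallocated. The result is a configuration, and $\Phi$ has grown by $\beta(F)>0$. This is a contradiction.

So the set $S$ of agents that appear in these sequences is a nonempty subset of $W$. For each $i\in S$ we have $\beta(A_i)>0$, and all top bidders on $A_i$ are in $S$. Raising the levels in $S$ by a small $\delta>0$ therefore preserves (i)--(iii). It changes $\Phi$ by $-\delta|S|+2\delta|S|>0$, again a contradiction.

Hence $W=N$. Each agent has $v_i(A_i)\ge u_i^0$, and so $v_i(A_i)\ge\tau_i$. For every permutation $\sigma$,
\[
\sum_iv_i(A_{\sigma(i)})\le\sum_i\bigl(u_i+\beta(A_{\sigma(i)})\bigr)=\sum_iv_i(A_i).
\]
Finally, give each unallocated good $g$ to an agent who values it most. This adds $\max_iv_i(g)$ to the right-hand side and at most that much to the left-hand side. The resulting allocation is envy-freeable and $\frac{10}{17}$-MMS.
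\end{proof}

Any valid constant can be used in place of $\frac{10}{17}$ in Fact~\ref{fact:qin}. In particular, the bound of \cite{ABM18} for three agents gives ex-ante envy-freeness with $\frac23$-MMS when $n=3$.

\section{Conclusion}\label{sec:conclusion}

Ex-ante proportionality can be combined with EEFX and more than two thirds of the MMS for any number of additive agents, in polynomial time. For three agents, the best MMS factor compatible with ex-ante proportionality is exactly $\frac9{10}$.

We do not settle the following questions. For $n\ge4$, the optimal factor lies between $\frac{2n}{3n-1}$ and $\frac9{10}$, and we have no reason to think that our lower bound is tight. We obtain IMMX only for ordered instances, because the picking sequence need not preserve EFX. Finally, we do not know whether ex-ante envy-freeness is compatible with EEFX, even for three agents. The leader argument does not seem to extend to this question, since it relies on the fact that an agent's total value for all the bundles does not depend on who holds them.

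\begin{thebibliography}{AFMMR26}
\small
\bibitem[ABM18]{ABM18} G.~Amanatidis, G.~Birmpas, and E.~Markakis. Comparing approximate relaxations of envy-freeness. IJCAI, 2018.
\bibitem[AFMMR26]{AFMMR26} H.~Akrami, U.~Feige, R.~Mahara, K.~Mehlhorn, and N.~Rathi. The power of share-based notions in proving envy-based fairness guarantees. arXiv:2602.11732, 2026.
\bibitem[AFSV24]{AFSV24} H.~Aziz, R.~Freeman, N.~Shah, and R.~Vaish. Best of both worlds: Ex ante and ex post fairness in resource allocation. \emph{Operations Research}, 2024.
\bibitem[AR25]{AR25} H.~Akrami and N.~Rathi. Epistemic EFX allocations exist for monotone valuations. AAAI, 2025.
\bibitem[BEF22]{BEF22} M.~Babaioff, T.~Ezra, and U.~Feige. On best-of-both-worlds fair-share allocations. WINE, 2022.
\bibitem[BF26]{BF26} M.~Babaioff and G.~Frosh. Near-optimal best-of-both-worlds fairness for few agents. arXiv:2602.14668, 2026.
\bibitem[BK20]{BK20} S.~Barman and S.~K.~Krishnamurthy. Approximation algorithms for maximin fair division. \emph{ACM Transactions on Economics and Computation}, 2020.
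\bibitem[BL16]{BL16} S.~Bouveret and M.~Lema\^itre. Characterizing conflicts in fair division of indivisible goods using a scale of criteria. \emph{Autonomous Agents and Multi-Agent Systems}, 2016.
\bibitem[CGRSV23]{CGRSV23} I.~Caragiannis, J.~Garg, N.~Rathi, E.~Sharma, and G.~Varricchio. New fairness concepts for allocating indivisible items. IJCAI, 2023.
\bibitem[CKMS21]{CKMS21} B.~R.~Chaudhury, T.~Kavitha, K.~Mehlhorn, and A.~Sgouritsa. A little charity guarantees almost envy-freeness. \emph{SIAM Journal on Computing}, 2021.
\bibitem[EG26]{EG26} T.~Ezra and T.~Garbuz. Fair share allocations for almost all agents. arXiv:2609.33234, 2026.
\bibitem[FMNP24]{FMNP24} M.~Feldman, S.~Mauras, V.~V.~Narayan, and T.~Ponitka. Breaking the envy cycle: Best-of-both-worlds guarantees for subadditive valuations. EC, 2024.
\bibitem[FN22]{FN22} U.~Feige and A.~Norkin. Improved maximin fair allocation of indivisible items to three agents. Preprint, 2022.
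\bibitem[FST21]{FST21} U.~Feige, A.~Sapir, and L.~Tauber. A tight negative example for MMS fair allocations. WINE, 2021.
\bibitem[GLS88]{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem[GS24]{GS24} J.~Garg and E.~Sharma. Best-of-both-worlds fairness of the envy-cycle-elimination algorithm. Preprint, 2024.
\bibitem[HS19]{HS19} D.~Halpern and N.~Shah. Fair division with subsidy. SAGT, 2019.
\bibitem[HZ25]{HZ25} X.~Huang and S.~Zhou. An FPTAS for 7/9-approximation to maximin share allocations. arXiv:2511.13056, 2025.
\bibitem[Kuh55]{Kuh55} H.~W.~Kuhn. The Hungarian method for the assignment problem. \emph{Naval Research Logistics Quarterly}, 1955.
\bibitem[LMMS04]{LMMS04} R.~J.~Lipton, E.~Markakis, E.~Mossel, and A.~Saberi. On approximately fair allocations of indivisible goods. EC, 2004.
\bibitem[LWZ26]{LWZ26} Z.~Lin, X.~Wu, and S.~Zhou. Best-of-many-worlds MMS allocation for chores with sublinear disposals. arXiv:2611.04884, 2026.
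\bibitem[LZH26]{LZH26} S.~Li, X.~Zhang, and K.~He. Tight maximin share guarantees for three agents. arXiv:2612.32199, 2026.
\bibitem[PR20]{PR20} B.~Plaut and T.~Roughgarden. Almost envy-freeness with general valuations. \emph{SIAM Journal on Discrete Mathematics}, 2020.
\bibitem[PV26]{PV26} S.~Panchapakesan and R.~Vaish. Best-of-both-worlds fair division via subsidies. arXiv:2610.14994, 2026.
\bibitem[Qin26]{Qin26} Q.~Qin. Tight maximin share guarantees of EFX and PMMS. arXiv:2608.30267, 2026.
\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:expost}}

\paragraph{EFX.}
Let $g_t$ be the last good added to a nonempty bundle $A_j$, so that $A_j=F_t\cup\{g_t\}$. Every agent considers $g_t$ the least valuable good of $A_j$. By Lemma~\ref{lem:alg}(b), for every $i$ and every $g\in A_j$ we have $v_i(A_j\setminus\{g\})\le v_i(F_t)\le v_i(A_i)$.

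\paragraph{The MMS guarantee.}
If $m<n$, all maximin shares are zero, so assume $m\ge n$. Since the instance is strictly ordered, Lemma~\ref{lem:alg}(c) has two consequences. First, $F_t$ is empty whenever some bundle is empty, so $g_1,\dots,g_n$ go to different bundles. Second, if $F_t$ is a singleton, then it is the least valuable singleton bundle present.

Fix an agent $i$ and let $\gamma=v_i(A_i)$. Let $g_{n+1},\dots,g_{n+q}$, with $q\ge0$, be the goods after $g_n$ whose value to $i$ exceeds $\gamma/2$. For $1\le s\le q$, the bundle $F_{n+s}$ is nonempty, consists of goods worth more than $\gamma/2$, and has value at most $\gamma$ by Lemma~\ref{lem:alg}(b). So it is a singleton, and by induction on $s$ it is $\{g_{n+1-s}\}$.

Each pair $\{g_{n+1-s},g_{n+s}\}$ is worth more than $\gamma$ to $i$. Hence it receives no further good, and it is not $A_i$. In particular $q\le n-1$. Any other bundle with at least two goods has a last good $g_t$ with $t>n+q$, so its value is $v_i(F_t)+v_i(g_t)\le\frac32\gamma$.

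We use two standard reductions. With $k\ge2$ agents, the MMS does not decrease if we remove one agent together with either
\begin{itemize}
\item[(R1)] any single good, or
\item[(R2)] the goods ranked $k$ and $k+1$.
\end{itemize}
For (R1), dissolve the part of an MMS partition that contains the good. For (R2), some part contains two of the top $k+1$ goods. Exchange these two for the goods ranked $k$ and $k+1$, which lowers no other part, and then dissolve that part.

Apply (R2) to the pairs for $s=1,\dots,q$. At step $s$ there are $k=n+1-s$ agents, and the pair does occupy ranks $k$ and $k+1$. Then apply (R1) to every singleton bundle other than $A_i$. For some $1\le k\le n$, what remains is $A_i$ and $k-1$ bundles of value at most $\frac32\gamma$. The MMS is at most the average value of a bundle, so
\[
\MMS_i\le\frac{\gamma+(k-1)\cdot\frac32\gamma}{k}=\frac{3k-1}{2k}\,\gamma\le\frac{3n-1}{2n}\,\gamma .\qquad\square
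\]

\subsection{Proof of Lemma~\ref{lem:pick}}

Each agent fixes a ranking of $M$ that is consistent with her valuation. For $t=1,\dots,m$, the owner of $g_t$ in $\hat A$ takes her highest-ranked remaining good. Let $A$ be the resulting allocation.

Fix an agent $i$. Let $I=\{t:g_t\in\hat A_i\}$, and let $J$ be the set of ranks, in her ranking, of the goods in $A_i$. A good that she takes at time $t$ has rank at most $t$. Therefore $|J|=|I|$ and $|J\cap[t]|\ge|I\cap[t]|$ for all $t$.

Let $\pi$ be the permutation of $[m]$ that maps $I$ onto $J$ and $[m]\setminus I$ onto $[m]\setminus J$, and is increasing on each of these two sets. The inequalities above give $\pi(t)\le t$ for $t\in I$ and $\pi(t)\ge t$ for $t\notin I$. Let $\varphi(g_t)$ be the good that $i$ ranks in position $\pi(t)$, and let $Y_j=\varphi(\hat A_j)$ for all $j$.

Then $Y$ is an allocation of $M$ with $Y_i=A_i$, and $v_i(A_i)\ge\hat v_i(\hat A_i)$. For $j\ne i$ and $g\in\hat A_j$,
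\[
v_i\bigl(Y_j\setminus\{\varphi(g)\}\bigr)\le\hat v_i(\hat A_j\setminus\{g\})\le\hat v_i(\hat A_i)\le v_i(A_i).
\]
So $Y$ is a certificate for $i$. Both $A$ and $Y$ are computable in polynomial time. \qed

\end{document}
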